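\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title{Algebraic Decay for Hamilton--Jacobi Equations\\ with Steep Non Convex Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Periodic perturbations of a plane wave solution of $u_t+H(Du)=0$ are shown to decay at an algebraic rate, in every dimension, whenever $H$ is smooth and steep in the sense of Nekhoroshev. The rate is locally uniform in the slope of the wave. No convexity, no nondegeneracy of the Hessian and no arithmetic condition is required. In particular, for almost every smooth Hamiltonian the decay holds at all slopes, with an exponent depending only on the dimension. Decay without a rate is obtained for arbitrary almost periodic perturbations.
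\end{abstract}

\section{Introduction}

Consider the viscosity solution of the Cauchy problem
\begin{equation}\label{HJ}
\begin{cases}
u_t+H(Du)=0 & \text{in } \R^n\times(0,\infty),\\
u(x,0)=P\cdot x+g(x),
\end{cases}
\end{equation}
where $P\in\R^n$ and $g$ is $\Z^n$-periodic or, more generally, almost periodic in the sense of Bohr. For $g=0$ the solution is the plane wave $P\cdot x-tH(P)$. We ask whether the nonlinearity wipes out the perturbation $g$, and how fast. Set
\[
\tilde u(x,t):=u(x,t)-P\cdot x+tH(P),\qquad
\omega(t):=\sup_x\tilde u(x,t)-\inf_x\tilde u(x,t).
\]
By the comparison principle \cite{CEL}, the supremum is nonincreasing in $t$ and the infimum is nondecreasing. Hence there is a constant $c_\infty$ with $|\tilde u(x,t)-c_\infty|\le\omega(t)$ for all $x,t$. We say that $u$ \emph{decays} if $\omega(t)\to0$ as $t\to\infty$.

Some nonlinearity is needed. Let $\mathcal M\subset\R^n$ be the additive group generated by the frequencies of $g$; for periodic data $\mathcal M\subset\Z^n$. Unless
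\begin{equation}\label{lines}
s\mapsto H(P+sk)\ \text{ is not affine near } s=0,\ \text{ for every } k\in\mathcal M\setminus\{0\},
\end{equation}
there are small traveling waves with frequencies in $\mathcal M$, and these do not decay.

\subsection{Earlier results: convexity, or one space dimension}

If $H$ is uniformly convex and $g$ is periodic, the Hopf--Lax formula gives $\omega(t)\le C/t$. For $n=1$ this goes back to Lax \cite{La}. Panov showed that \eqref{lines} is sufficient in two cases.

\begin{thm}[See \cite{Pa1,Pa2}]
Let $H$ be continuous and $g$ almost periodic. Suppose that $n=1$, or that $H$ is convex. If \eqref{lines} holds, then $u$ decays.
\end{thm}

Large time convergence is also known for strictly convex Hamiltonians depending on $x$ \cite{Fa}. The methods of \cite{BS,BIM} allow some non convex Hamiltonians. However, they require a relaxed form of strict convexity or concavity across the level set $\{H=H(P)\}$, and they do not reach, for instance, a saddle point of $H$.

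\subsection{General Hamiltonians in several dimensions}

When $n\ge2$ and $H$ is not convex there is no Hopf--Lax formula, and $Du$ does not solve a scalar conservation law. Two questions arise:
\begin{itemize}
\item \textbf{Question 1:} For a typical $H$, do solutions decay for every slope $P$ and every almost periodic $g$?
\item \textbf{Question 2:} For periodic $g$, is there an algebraic rate which is uniform in $P$?
\end{itemize}
Second derivatives of $H$ cannot settle these questions. If $D^2H(P)$ is indefinite it has null directions, and as $P$ varies these will in general pass through rational directions. We answer both questions affirmatively, using a condition from Hamiltonian perturbation theory. We write $\Pi_L$ for the orthogonal projection onto a linear subspace $L$.

\begin{defn}\label{steep}
Let $\alpha\ge1$. A function $H\in C^2(\R^n)$ is \emph{steep with index $\alpha$} on a closed ball $\mathcal B$ if there is $C_0>0$ such that
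\begin{equation}\label{st}
|\gamma(1)-\gamma(0)|^\alpha\le C_0\max_{0\le s\le1}\big|\Pi_L\big(DH(\gamma(s))-DH(\gamma(0))\big)\big|
\end{equation}
for every linear subspace $L\subset\R^n$ and every continuous path $\gamma:[0,1]\to\mathcal B$ contained in $\gamma(0)+L$.
\end{defn}

This is the pathwise form of Nekhoroshev's steepness condition \cite{Ne2} for the function $(p,q)\mapsto q+H(p)$; see Section \ref{analytic}. Our main result is the following.

\begin{thm}\label{main}
Let $H\in C^\infty(\R^n)$ be steep with index $\alpha$ on $\bar B(P_0,2r)$, and let $R\ge1$. There is a constant $C$ such that, for every $P\in\bar B(P_0,r)$ and every $\Z^n$-periodic $g$ with Lipschitz constant at most $R$,
\begin{equation}\label{rate}
\omega(t)\le C\,t^{-a}\quad\text{for all }t>0,\qquad a:=\frac{1}{48\alpha(1+8n\alpha)^n}.
\end{equation}
\end{thm}

If no rate is sought, a qualitative hypothesis is enough and periodicity can be dropped.

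\begin{thm}\label{ap}
Let $H\in C^2(\R^n)$, $P\in\R^n$, and let $g$ be almost periodic. Suppose there is $r>0$ such that, for every subspace $L$ spanned by elements of $\mathcal M$ and every $w\in\R^n$,
\begin{equation}\label{count}
\{y\in L:\ |y|\le r,\ \Pi_L(DH(P+y)-w)=0\}\quad\text{is at most countable.}
\end{equation}
Then $u$ decays.
\end{thm}

Nekhoroshev proved that steepness is generic \cite{Ne1}. In Section \ref{generic} we give a short proof of a measure theoretic version of this fact, which leads to the next statement. Let $\mathcal P$ be the space of real polynomials on $\R^n$ of degree at most $(2n+1)^2$.

\begin{cor}\label{ae}
There is $a_n>0$, depending only on $n$, with the following property. Let $H_0\in C^\infty(\R^n)$. For Lebesgue almost every $Q\in\mathcal P$, the solutions of \eqref{HJ} with $H=H_0+Q$ decay for every $P$ and every almost periodic $g$. If $g$ is $\Z^n$-periodic and Lipschitz, then $\omega(t)\le Ct^{-a_n}$, where $C$ depends only on $H$ and on bounds for $|P|$ and $\|Dg\|_\infty$.
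\end{cor}

Condition \eqref{count} is stronger than \eqref{lines}, since it involves subspaces of all dimensions, and we do not claim that it is necessary. We also do not claim that the exponent in \eqref{rate} is optimal. We do show, in Section \ref{slow}, that necessarily $a_n\le 1/(n+1)$.

Let us outline the proof. If $\omega$ stays large for a long time, we find many long straight characteristics along which $\tilde u$ is almost constant and is almost touched from below by a paraboloid (Section \ref{segments}). The norms of their momenta fill a set of positive measure. Two such lines which start close to each other on the torus must have resonant relative velocity (Section \ref{resonances}). Steepness forces a substantial part of the family to acquire one new resonance after another, and in finite dimension this cannot go on (Sections \ref{estimates} and \ref{decay}).

Two of these steps have antecedents. For non convex $H$, momentum need not be transported along characteristics: the adjoint method of Evans \cite{Ev} produces dissipation measures. Cagnetti, Gomes and Tran \cite[Section 9.2]{CGT} observed that the dissipation of their Mather measures vanishes in the presence of a strictly convex first integral, such as $|p|^2$ here. Lemma \ref{prop} is a pointwise, finite time statement of this kind, which we prove by propagation of maxima in the spirit of Bony \cite{Bo}. The use of steepness in an induction on the number of resonances is borrowed from the geometric part of Nekhoroshev's theorem \cite{Ne2,BN}.

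\section{Reduction to a torus}\label{reduction}

Let $h(p):=H(P+p)-H(P)$, so that $\tilde u_t+h(D\tilde u)=0$. We first consider data of the form
\begin{equation}\label{qp}
g(x)=G(Ax),
\end{equation}
where $G$ is $\Z^d$-periodic with Lipschitz constant at most $R\ge1$, and $A:\R^n\to\R^d$ is linear with dense image in $\T^d=\R^d/\Z^d$. The periodic case is $d=n$, $A=I$.

Put $F(\xi):=h(A^T\xi)$, and let $U$ solve
\begin{equation}\label{lift}
U_t+F(DU)=0\quad\text{in }\R^d\times(0,\infty),\qquad U(\cdot,0)=G.
\end{equation}
Then $\tilde u(x,t)=U(Ax,t)$, see \cite[proof of Theorem 2]{Pa1}, so that $\omega(t)=\osc U(\cdot,t)$. By comparison, $U(\cdot,t)$ is periodic and $R$-Lipschitz. Its values lie in $[\min G,\max G]$, an interval of length at most $R\sqrt d$. Multiplying $F$ by a cutoff equal to $1$ on $\bar B(0,R+1)$ does not affect $U$, so we may assume that
\[
|D^2F|\le\Lambda\quad\text{on }\R^d,\qquad\text{for some }\Lambda\ge1.
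\]

Given $M\ge1$ and $\kappa>0$, define
\begin{equation}\label{Theta}
\Theta(\kappa,t):=\max_{x,z\in\R^d,\ y\in\R^n}\Big\{U(x+z,t)-U(x,t)-M|z-Ay|^2-\kappa|y|\Big\}.
\end{equation}
The maximum is attained, and $0\le\Theta\le R\sqrt d$. The function $\Theta$ is convex in $\kappa$. It is nonincreasing in $t$, because translates of $U$ solve the same equation.

\begin{defn}
The pair $(M,\kappa_0)$ is \emph{admissible up to time $t_*$} if, for $0<\kappa\le\kappa_0$ and $0\le t\le t_*$, every maximizer in \eqref{Theta} has $y\ne0$.
\end{defn}

\begin{lem}\label{adm}
Suppose $\omega(t_*)\ge\omega_*>0$.
\begin{itemize}
\item[(i)] There is a pair $(M,\kappa_0)$, depending only on $A$, $R$ and $\omega_*$, which is admissible up to time $t_*$.
\item[(ii)] If $A=I$, one can take $M=2R$ and any $\kappa_0\le\omega_*/\sqrt n$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Choose $\rho>0$ so that $A\bar B(0,\rho)$ is $\omega_*/(4R)$-dense in $\T^d$. Set $\kappa_0:=\omega_*/(4\rho)$ and $M:=\max\{1,R^2/\omega_*\}$. Taking for $x$ a minimum point of $U(\cdot,t)$, and $z=Ay$ with a suitable $|y|\le\rho$, we get $\Theta\ge\omega_*/2$. A maximizer with $y=0$ would give $\Theta\le R|z|-M|z|^2\le\omega_*/4$.

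(ii) Taking $y=z$ with $|z|\le\sqrt n/2$, we again get $\Theta\ge\omega_*/2$. At a maximizer with $y=0$, optimality in $y$ gives $2M|z|\le\kappa$. Then $\Theta\le R|z|\le\kappa/4\le\omega_*/4$, which is impossible.
\end{proof}

In Sections \ref{segments} and \ref{resonances}, and in Proposition \ref{step}, the constants $C,C_1,C_2,C_3\ge1$ depend only on $d,R,\Lambda,M$ and $\|A\|$.

\section{Calibrated segments}\label{segments}

In this section we construct the family of characteristics on which the argument rests.

\begin{prop}\label{family}
Let $S\ge2$ be an integer, and let $(M,\kappa_0)$ be admissible up to time $S^{12}$. There are $t_0\ge S$ and a set $I\subset(0,\kappa_0]$ of measure at least $\kappa_0/2$ with the following property. For every $\kappa\in I$ there are $X,\xi\in\R^d$ and $\lambda\in\R$, with
\[
|\xi|\le R,\qquad |A^T\xi|=\kappa,
\]
such that, for $v:=DF(\xi)$, all $|s|\le S$ and all $x\in\R^d$,
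\begin{align}
U(X+sv+x,t_0+s)&\ge\lambda+\xi\cdot x-M|x|^2-C_1/S,\label{cal1}\\
U(X+sv,t_0+s)&\le\lambda+C_1/S.\label{cal2}
\end{align}
\end{prop}

A triple $(X,\xi,\lambda)$ with $|\xi|\le R$ satisfying \eqref{cal1} and \eqref{cal2} will be called a \emph{calibrated segment}. Note that $t_0$ does not depend on $\kappa$. The proof uses the following lemma.

\begin{lem}\label{prop}
Let $t_1\ge T\ge1$, $0<\eta\le2R\sqrt d$ and $|\xi|\le R$. Suppose that $X,Y\in\R^d$ satisfy
\begin{equation}\label{contact}
U(Y+y,t_1+t)-U(X+x,t_1+t)\le U(Y,t_1)-U(X,t_1)+\xi\cdot(y-x)+M|y-x|^2+\eta
\end{equation}
for all $x,y\in\R^d$ and $t\in[-T,0]$. Set $v:=DF(\xi)$, $\ell:=\xi\cdot v-F(\xi)$ and
\[
V(x,t):=U(X+tv+x,t_1+t)-U(X,t_1)-\xi\cdot x-\ell t.
\]
Then, for $x\in\R^d$ and $t\in[-T,0]$,
\begin{equation}\label{concl}
|V(0,t)|\le CT^2\sqrt\eta,\qquad V(x,t)\ge-M|x|^2-CT^2\sqrt\eta.
\end{equation}
\end{lem}

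\begin{proof}
Define $W$ in the same way as $V$, with $Y$ in place of $X$. Both functions are $2R$-Lipschitz in space, vanish at $(0,0)$, and solve
\[
w_t+E(Dw)=0,\qquad E(q):=F(\xi+q)-F(\xi)-v\cdot q.
\]
We have $|DE(q)|\le\Lambda|q|$ and $|E(q)|\le\Lambda|q|^2/2$. Inequality \eqref{contact} becomes
\begin{equation}\label{WV}
W(y,t)-V(x,t)\le M|y-x|^2+\eta.
\end{equation}

\emph{Step 1: the contact persists.} Fix $s\in(0,T]$ and let $\rho:=(32\Lambda\sqrt M\,T)^{-2}$. For $t\in[-s,0]$ consider
\[
\Psi(x,y,t):=W(y,t)-V(x,t)-2M|y-x|^2-\frac\rho2|x|^2-\frac{\eta}{T}\,t.
\]
By \eqref{WV}, $\Psi\le2\eta-M|y-x|^2-\frac\rho2|x|^2$, while $\Psi(0,0,0)=0$. So $\Psi$ has a nonnegative maximum at some $(\bar x,\bar y,\bar t)$, and
\begin{equation}\label{loc}
M|\bar y-\bar x|^2+\frac\rho2|\bar x|^2\le2\eta.
\end{equation}
Let $q:=4M(\bar y-\bar x)$. By \eqref{loc}, $|q|\le6\sqrt{M\eta}$ and $\rho|\bar x|\le2\sqrt{\rho\eta}$. Suppose $\bar t>-s$. The viscosity inequalities in doubled variables, which also hold at the terminal time \cite{CEL}, give
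\[
\frac\eta T\le E(q-\rho\bar x)-E(q)\le\Lambda\rho|\bar x|\big(|q|+\rho|\bar x|\big)\le16\Lambda\sqrt{\rho M}\,\eta=\frac{\eta}{2T}.
\]
This is absurd. Hence $\bar t=-s$, and $W(\bar y,-s)-V(\bar x,-s)\ge-\eta$. By \eqref{loc} we have $|\bar x|+|\bar y|\le CT\sqrt\eta$, so the Lipschitz bound gives $W(0,-s)-V(0,-s)\ge-CT\sqrt\eta$. Combining this with \eqref{WV}, we find $e\le CT\sqrt\eta$ such that, for all $t\in[-T,0]$,
\begin{equation}\label{three}
\begin{gathered}
|W(0,t)-V(0,t)|\le e,\\
V(x,t)\ge V(0,t)-M|x|^2-e,\qquad W(x,t)\le W(0,t)+M|x|^2+e.
\end{gathered}
\end{equation}

\emph{Step 2: the values along the line.} For $0\le\tau\le\tau_0:=(4M\Lambda)^{-1}$, the function
\[
\psi(x,\tau):=\frac{M|x|^2}{1-2M\Lambda\tau}
\]
satisfies $\psi_\tau=\frac\Lambda2|D\psi|^2$. Thus $\psi$ is a classical supersolution, and $-\psi$ a classical subsolution, of the equation solved by $V$ and $W$. Comparison applies, since $\psi$ grows quadratically while $V$ and $W$ are Lipschitz. Starting from \eqref{three} at time $t$, we get
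\[
V(0,t+\tau)\ge V(0,t)-e,\qquad W(0,t+\tau)\le W(0,t)+e
\]
whenever $0\le\tau\le\tau_0$ and $-T\le t\le t+\tau\le0$. We reach time $0$ in at most $CT$ such steps. Therefore $V(0,t)\le CTe$ and $W(0,t)\ge-CTe$. Together with \eqref{three}, this proves \eqref{concl}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{family}]
Let $T:=S^2$ and $\eta:=2R\sqrt d\,S^{-10}$. Divide $[0,S^{12}]$ into $S^{10}$ intervals of length $T$. The total decrease of $\int_0^{\kappa_0}\Theta(\kappa,t)\,d\kappa$ is at most $\kappa_0R\sqrt d$. So on one of the intervals, say $[t_1-T,t_1]$, the decrease is at most $\kappa_0\eta/2$. By Chebyshev's inequality, the set
\[
I:=\{\kappa\in(0,\kappa_0]:\ \Theta(\kappa,t_1-T)\le\Theta(\kappa,t_1)+\eta\}
\]
has measure at least $\kappa_0/2$.

For $\kappa\in I$, let $(x_0,z_0,y_0)$ be a maximizer in \eqref{Theta} at time $t_1$, and set $\xi:=2M(z_0-Ay_0)$. Optimality in $z$ gives $|\xi|\le R$. Since $y_0\neq0$, optimality in $y$ gives $A^T\xi=\kappa y_0/|y_0|$. On $[t_1-T,t_1]$ we have $\Theta(\kappa,\cdot)\le\Theta(\kappa,t_1)+\eta$. Freezing $y=y_0$ in \eqref{Theta} and expanding the square, we obtain \eqref{contact} with $X=x_0$ and $Y=x_0+z_0$.

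Lemma \ref{prop} now gives \eqref{concl}, with error $CT^2\sqrt\eta\le C/S$. Taking $t=-T$ there, and recalling that $\osc U\le R\sqrt d$, we get $|\ell|\le C/T$. Hence $|\ell t|\le C/S$ for $t\in[-2S,0]\subset[-T,0]$. Then \eqref{cal1} and \eqref{cal2} hold with $t_0:=t_1-S$, base point $x_0-Sv$, and $\lambda:=U(x_0,t_1)$.
\end{proof}

\section{Resonances}\label{resonances}

We now compare two calibrated segments, with the same $S$ and $t_0$, whose base points are close on the torus.

\begin{prop}\label{pair}
Let $(X,\xi,\lambda)$ and $(X',\xi',\lambda')$ be calibrated segments with velocities $v$ and $v'$. Let $1/S\le\delta\le1$, and let $\mathcal L\subset\R^d$ be a linear subspace. Suppose that
\[
\dist(X'-X,\Z^d)\le\delta,\qquad \dist(\xi,\mathcal L)>C_2\sqrt\delta .
\]
Then there is $k\in\Z^d\setminus\mathcal L$ with $|k|\le C_2/\delta$ and $|k\cdot(v'-v)|\le C_2/S$.
\end{prop}

We need a classical quantitative form of Kronecker's theorem, whose proof we include.

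\begin{lem}\label{kron}
There is $c_d>0$ with the following property. Let $w\in\R^d$ and $\delta,S>0$. Suppose that the subspace $\mathcal L$ contains every $k\in\Z^d$ with $|k|\le c_d/\delta$ and $|k\cdot w|\le c_d/S$. Then for each $y\in\mathcal L^\perp$ there are $s\in[-S,S]$ and $m\in\Z^d$ such that $|sw+m-y|\le\delta$.
\end{lem}

\begin{proof}
The Euclidean norms
\[
\|k\|_*^2:=S^2(k\cdot w)^2+\delta^2|k|^2,\qquad
\|x\|^2:=\min_{s\in\R}\Big\{\frac{s^2}{S^2}+\frac{|x-sw|^2}{\delta^2}\Big\}
\]
are dual to each other. Every lattice in a $d$-dimensional Euclidean space has a basis whose lengths have product at most $\gamma_d:=2^{d(d-1)/4}$ times the covolume \cite[Proposition 1.6]{LLL}. Let $k_1,\dots,k_d$ be such a basis of $\Z^d$ for $\|\cdot\|_*$, and let $m_1,\dots,m_d\in\Z^d$ be the dual basis. The number $1/\|m_i\|$ is the $\|\cdot\|_*$-distance from $k_i$ to the span of the other $k_j$. By Hadamard's inequality, $\|m_i\|\,\|k_i\|_*\le\gamma_d$.

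Set $c_d:=d\gamma_d$. If $\|k_i\|_*\le c_d$, then $k_i\in\mathcal L$ and $k_i\cdot y=0$. Otherwise $\|m_i\|\le1/d$. Since $y=\sum_i(k_i\cdot y)m_i$, the vector $m:=\sum_i\lfloor k_i\cdot y\rfloor m_i$ satisfies $\|y-m\|\le1$. This gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pair}]
By periodicity we may assume $|X'-X|\le\delta$. Taking $s=0$ and $x=0$ in \eqref{cal1} and \eqref{cal2}, and using the Lipschitz bound, we get $|\lambda'-\lambda|\le C\delta$.

For $|s|\le S$ and $m\in\Z^d$, let $x:=X'-X+s(v'-v)+m$. Then $X+sv+x=X'+sv'+m$. We apply \eqref{cal1} to the first segment and \eqref{cal2} to the second, and find
\begin{equation}\label{key}
\xi\cdot x\le M|x|^2+C\delta.
\end{equation}
Let $\nu\in\mathcal L^\perp$ be the unit vector with $\xi\cdot\nu=\dist(\xi,\mathcal L)$. Take $C_2\ge c_d$, and suppose that no $k$ as in the statement exists. By Lemma \ref{kron} we can choose $s$ and $m$ so that $|x-\sqrt\delta\,\nu|\le2\delta$. Then \eqref{key} yields
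\[
\sqrt\delta\,\dist(\xi,\mathcal L)\le(2R+9M+C)\,\delta.
\]
This contradicts the hypothesis if $C_2$ is large enough.
\end{proof}

\section{Estimates on almost critical sets}\label{estimates}

The hypotheses on $H$ enter only through the following quantity. For a subspace $L\subset\R^n$, $w\in\R^n$ and $\eps\ge0$, let
\[
Z(L,w,\eps):=\{p\in\bar B(0,r):\ \dist(p,L)\le\eps,\ |\Pi_L(Dh(p)-w)|\le\eps\},
\]
and define
\[
\mu_L(\eps):=\sup_{w\in\R^n}\ \operatorname{meas}\{|p|:\ p\in Z(L,w,\eps)\}.
\]

\begin{prop}\label{mu}
\begin{itemize}
\item[(i)] If \eqref{count} holds for $L$ and all $w$, then $\mu_L(\eps)\to0$ as $\eps\to0$.
\item[(ii)] Under the hypotheses of Theorem \ref{main}, $\mu_L(\eps)\le C\eps^{1/(2\alpha)}$ for all $\eps>0$, with $C$ independent of $L$ and of $P\in\bar B(P_0,r)$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $\eps_j\to0$, and let $w_j$ be such that $Z(L,w_j,\eps_j)\neq\emptyset$. We may take $w_j\in L$. The sequence is then bounded, and along a subsequence $w_j\to w$. By compactness, the sets $Z(L,w_j,\eps_j)$ eventually lie in any given neighborhood of $Z(L,w,0)$. The norms of the points of $Z(L,w,0)$ form a compact null set, and (i) follows.

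(ii) We use polynomial approximation as in \cite{Yo}. We may assume $\eps\le1$. Fix an integer $k\ge2n\alpha$, and let $f(y):=\Pi_L(Dh(y)-w)$ for $y\in L$. If $p\in Z(L,w,\eps)$, then $y=\Pi_Lp$ satisfies $|y|\le r$, $|y-p|\le\eps$ and $|f(y)|\le C'\eps$.

Cover $L\cap\bar B(0,r)$ by at most $C\eps^{-n/k}$ sets of the form
\[
\Omega=L\cap\bar B(0,r)\cap\bar B(y_0,\eps^{1/k}),\qquad y_0\in L\cap\bar B(0,r).
\]
Let $f_\Omega$ be the Taylor polynomial of $f$ of degree $k-1$ at $y_0$. After enlarging $C'$, we have $|f-f_\Omega|\le C'\eps$ on $\Omega$. The set
\[
Y_\Omega:=\{y\in\Omega:\ |f_\Omega(y)|^2\le(2C'\eps)^2\}
\]
contains $\Omega\cap\{|f|\le C'\eps\}$. It is defined by three polynomial inequalities of degree at most $2k$ in at most $n$ variables. Hence it has at most $C(n,k)$ connected components \cite{Mi}, and each of them is path connected \cite{BCR}.

On $Y_\Omega$ we have $|f|\le3C'\eps$. By \eqref{st}, each component has diameter at most $(6C_0C'\eps)^{1/\alpha}$. Therefore
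\[
\mu_L(\eps)\le C\eps^{-n/k}\big(\eps^{1/\alpha}+\eps\big)\le C\eps^{1/(2\alpha)}.\qedhere
\]
\end{proof}

\section{Decay of solutions}\label{decay}

Take the family given by Proposition \ref{family}, with $\kappa_0\le\min\{r,1\}$, and choose one segment $(X_\kappa,\xi_\kappa,\lambda_\kappa)$ for each $\kappa\in I$. Set $p_\kappa:=A^T\xi_\kappa$. Then
\[
|p_\kappa|=\kappa,\qquad v_\kappa=A\,Dh(p_\kappa).
\]
Below, $|J|$ denotes the outer Lebesgue measure of $J\subset I$. Only its subadditivity is used, so the choice of segments need not be measurable.

\begin{defn}
Let $0\le m\le d$ and $K\ge1$. A set $J\subset I$ is \emph{$(m,K)$-resonant} if there are linearly independent $k_1,\dots,k_m\in\Z^d$, with $|k_l|\le K$, such that
\[
|k_l\cdot(v_\kappa-v_{\kappa'})|\le2C_2/S\qquad\text{for all }\kappa,\kappa'\in J,\ 1\le l\le m.
\]
\end{defn}

In particular, $I$ is $(0,1)$-resonant. For a given $K$ there are finitely many such families $(k_l)$. Let $\mu(K,\eps)$ be the maximum of $\mu_L(\eps)$ over the corresponding subspaces $L=\operatorname{span}\{A^Tk_l\}$, including $L=\{0\}$. Let $\Gamma(K)\ge1$ be a constant such that, for each of these families,
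\begin{equation}\label{Gamma}
|\Pi_Lw|\le\Gamma(K)\max_l|k_l\cdot Aw|\qquad\text{for all }w\in\R^n.
\end{equation}

\begin{prop}\label{step}
Let $J$ be $(m,K)$-resonant with $|J|\ge\sigma>0$. Let $\delta\in(0,1]$ satisfy
\begin{equation}\label{cond}
\mu(K,C_3\sqrt\delta)\le\frac\sigma2,\qquad S\ge\max\Big\{\frac1\delta,\ \frac{\Gamma(K)}{\sqrt\delta}\Big\}.
\end{equation}
Then $m<d$, and $J$ contains an $(m+1,\max\{K,C_2/\delta\})$-resonant set $J'$ with $|J'|\ge\sigma\delta^{2d}/C_3$.
\end{prop}

\begin{proof}
Let $\mathcal L:=\operatorname{span}\{k_l\}$ and $L:=A^T\mathcal L$. Fix $\bar\kappa\in J$ and put $w:=Dh(p_{\bar\kappa})$. By \eqref{Gamma} and \eqref{cond},
\[
|\Pi_L(Dh(p_\kappa)-w)|\le2C_2\sqrt\delta\qquad\text{for all }\kappa\in J.
\]
If moreover $\dist(\xi_\kappa,\mathcal L)\le C_2\sqrt\delta$, then $p_\kappa\in Z(L,w,C_3\sqrt\delta)$, provided $C_3\ge(2+\|A\|)C_2$. Since $\kappa=|p_\kappa|$, such values of $\kappa$ form a set of outer measure at most $\sigma/2$. Thus
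\[
J_1:=\{\kappa\in J:\ \dist(\xi_\kappa,\mathcal L)>C_2\sqrt\delta\}
\]
satisfies $|J_1|\ge\sigma/2$. In particular $\mathcal L\neq\R^d$, that is, $m<d$.

Cut $\T^d$ into at most $C\delta^{-d}$ cubes of diameter at most $\delta$. For some $J_2\subset J_1$ with $|J_2|\ge\sigma\delta^d/C$, the points $X_\kappa$, $\kappa\in J_2$, all lie in one cube. Fix $\kappa_*\in J_2$. For each $\kappa\in J_2$, Proposition \ref{pair} gives
\[
k(\kappa)\in\Z^d\setminus\mathcal L,\qquad |k(\kappa)|\le C_2/\delta,\qquad |k(\kappa)\cdot(v_\kappa-v_{\kappa_*})|\le C_2/S.
\]
There are at most $C\delta^{-d}$ possible vectors. So $k(\kappa)$ equals a fixed vector $k_{m+1}$ on a set $J'\subset J_2$ with $|J'|\ge\sigma\delta^{2d}/C$. By the triangle inequality, $J'$ is resonant with respect to $k_1,\dots,k_{m+1}$.
\end{proof}

We are ready to prove the two theorems.

\begin{proof}[Proof of Theorem \ref{ap}]
The function $g$ is a uniform limit of trigonometric polynomials with frequencies in $\mathcal M$, and the solution map is nonexpansive in the uniform norm. So we may assume that $g$ is such a polynomial, and is not constant. Let $\zeta_1,\dots,\zeta_d\in\mathcal M$ be a $\Z$-basis of the group generated by its frequencies. Then $g$ has the form \eqref{qp} with $Ax=(\zeta_j\cdot x)_j$. The image of $A$ is dense in $\T^d$ by Kronecker's theorem, and $A^T\Z^d\subset\mathcal M$. By Proposition \ref{mu}(i),
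\begin{equation}\label{muzero}
\lim_{\eps\to0}\mu(K,\eps)=0\qquad\text{for every }K.
\end{equation}

Suppose that $\omega(t)\ge\omega_*>0$ for all $t$. By Lemma \ref{adm}(i) there is a pair $(M,\kappa_0)$, with $\kappa_0\le\min\{r,1\}$, which is admissible for all times. Set $\sigma_0:=\kappa_0/2$ and $K_0:=1$. For $m=0,\dots,d$, use \eqref{muzero} to choose $\delta_m\in(0,1]$ with $\mu(K_m,C_3\sqrt{\delta_m})\le\sigma_m/2$, and set
\begin{equation}\label{rec}
\sigma_{m+1}:=\sigma_m\delta_m^{2d}/C_3,\qquad K_{m+1}:=\max\{K_m,C_2/\delta_m\}.
\end{equation}
None of these numbers depends on $S$. We can therefore choose an integer $S\ge2$ with
\begin{equation}\label{Slarge}
S\ge\max_{0\le m\le d}\ \max\Big\{\frac1{\delta_m},\ \frac{\Gamma(K_m)}{\sqrt{\delta_m}}\Big\}.
\end{equation}
Starting from the set $I$ of Proposition \ref{family}, we apply Proposition \ref{step} for $m=0,1,\dots,d$ in turn. The last application gives $d<d$, a contradiction.
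\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Now $d=n$, $A=I$ and $M=2R$. In this proof the positive constants $c,C$ depend only on $H,P_0,r,R$, and not on $P$ or $g$. Let $S\ge2$ be an integer, and suppose $\omega_*:=\omega(S^{12})>0$. Since $\omega_*\le R\sqrt n$, Lemma \ref{adm}(ii) allows us to take $\kappa_0=c\,\omega_*\le\min\{r,1\}$.

Set $\sigma_0:=\kappa_0/2$, $K_0:=1$, and run the recursion \eqref{rec}. By Proposition \ref{mu}(ii) we can take $\delta_m=c\,\sigma_m^{4\alpha}$. Then $\sigma_{m+1}=c\,\sigma_m^{\,b}$, where $b:=1+8n\alpha$. Consequently
\[
c\,\omega_*^{4\alpha b^m}\le\delta_m\le C\omega_*^{4\alpha b^m},\qquad K_{m+1}=C_2/\delta_m\qquad(0\le m\le n).
\]

Linearly independent integer vectors $k_l$ have Gram determinant at least $1$. So, if $|k_l|\le K$, the vectors of the dual basis in their span have length at most $K^{n-1}$. We may therefore take $\Gamma(K)=nK^{n-1}$. As $2(n-1)\le b$, this gives $\Gamma(K_m)\le C\delta_m^{-1/2}$. Hence the right-hand side of \eqref{Slarge} is at most $C\omega_*^{-4\alpha b^n}$.

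We saw that \eqref{Slarge} leads to a contradiction. It follows that $S\le C\omega_*^{-4\alpha b^n}$, that is,
\[
\omega(S^{12})\le CS^{-1/(4\alpha b^n)}\qquad\text{for every integer }S\ge2.
\]
Since $\omega$ is bounded and nonincreasing, \eqref{rate} follows.
\end{proof}

\section{Genericity}\label{generic}

We prove the version of the genericity of steepness that is needed for Corollary \ref{ae}. See \cite{Ne1} for the original statement in terms of jets, and \cite{BN} for a related prevalence result.

\begin{prop}\label{prev}
Let $H_0\in C^2(\R^n)$. For almost every $Q\in\mathcal P$, the function $H_0+Q$ is steep on every closed ball with index $\alpha_n:=8n^2(n+1)+1$.
\end{prop}

\begin{proof}
Let $N:=2n(n+1)$. Then $\mathcal P$ consists of the polynomials of degree at most $2N+1$, and $\alpha_n=4nN+1$. By countable exhaustion, it suffices to work with a fixed ball $\mathcal B$, a fixed dimension $m=\dim L\in\{1,\dots,n\}$, and $Q$ in a fixed bounded set $\mathcal Q\subset\mathcal P$.

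Let $s=2^{-j}$, $j\in\mathbb N$, and $\eps:=s^{\alpha_n}$. Call $Q$ \emph{$s$-bad} if, for $H=H_0+Q$, there are $L$ and $\gamma$ as in Definition \ref{steep} such that $|\gamma(1)-\gamma(0)|\ge s$ and the maximum in \eqref{st} is at most $\eps$. In that case, choose an orthonormal basis $e_1,\dots,e_m$ of $L$ with $e_1$ in the direction of $\gamma(1)-\gamma(0)$. By continuity, the path contains $p_0:=\gamma(0)$ and points
\[
p_i=p_0+\frac{is}{N}e_1+\sum_{l=2}^m y_{il}e_l,\qquad i=1,\dots,N.
\]
They satisfy
\begin{equation}\label{bad}
|e_l\cdot(DH(p_i)-DH(p_0))|\le\eps,\qquad 1\le i\le N,\ 1\le l\le m.
\end{equation}
The configurations $(p_0,(e_l),(y_{il}))$ range over a bounded subset of $\R^{n+nm+N(m-1)}$. This subset contains an $\eps$-net with at most $C\eps^{-n-nm-N(m-1)}$ elements. For an $s$-bad $Q$, some configuration of the net satisfies \eqref{bad} with $C\eps$ in place of $\eps$.

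Fix a configuration of the net. Let $\ell_0,\dots,\ell_N$ be the Lagrange polynomials for the nodes $is/N$, and put
\[
Q_{il}(p):=\ell_i\big(e_1\cdot(p-p_0)\big)^2\ e_l\cdot(p-p_i).
\]
Then $Q_{il}\in\mathcal P$ has norm at most $Cs^{-2N}$. Its gradient equals $e_l$ at $p_i$ and vanishes at the other points of the configuration. Hence the linear map
\[
\mathcal P\ni Q\longmapsto\big(e_l\cdot(DQ(p_i)-DQ(p_0))\big)_{i,l}\in\R^{mN}
\]
has a right inverse of norm at most $Cs^{-2N}$. The set of $Q\in\mathcal Q$ which satisfy the relaxed inequalities \eqref{bad} therefore has measure at most $C(\eps s^{-2N})^{mN}$.

Summing over the net, we see that the $s$-bad polynomials have outer measure at most
\[
C\eps^{N-n-nm}s^{-2mN^2}\le C\eps^{N/2}s^{-2nN^2}=Cs^{N/2}.
\]
By the Borel--Cantelli lemma, for almost every $Q$ there is $s_0\le1/2$ such that $Q$ is not $s$-bad for any dyadic $s\le s_0$. Given a path with distinct endpoints, apply this with the largest dyadic $s\le\min\{s_0,|\gamma(1)-\gamma(0)|\}$. Since $\mathcal B$ is bounded, \eqref{st} follows.
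\end{proof}

\begin{proof}[Proof of Corollary \ref{ae}]
The rate follows from Proposition \ref{prev} and Theorem \ref{main}. For almost periodic data, the proof of Theorem \ref{ap} uses \eqref{count} only through \eqref{muzero}, which now follows from Proposition \ref{mu}(ii).
\end{proof}

\section{Examples and applications}

\subsection{Analytic Hamiltonians}\label{analytic}

Let $\hat H(p,q):=q+H(p)$. Nekhoroshev's condition asks that, uniformly for $z$ in a compact set, for nonzero subspaces $\hat L\perp D\hat H(z)$ and for small $\rho$,
\[
\max_{0\le\rho'\le\rho}\ \min_{y\in\hat L,\,|y|=\rho'}|\Pi_{\hat L}D\hat H(z+y)|\ge c\rho^\alpha.
\]
This implies \eqref{st}. Indeed, lift $\gamma$ to a path parallel to $\hat L=\{(y,-DH(\gamma(0))\cdot y):y\in L\}$. The lift meets every sphere of radius at most $|\gamma(1)-\gamma(0)|$ about its initial point, and along it $|\Pi_{\hat L}D\hat H|\le|\Pi_L(DH(\gamma)-DH(\gamma(0)))|$.

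Niederman \cite{Ni} proved that a real analytic function without critical points satisfies Nekhoroshev's condition on compact sets if its restrictions to proper affine subspaces have only isolated critical points. So Theorem \ref{main} applies to an analytic $H$ on any open set where the gradient of its restriction to each affine subspace has discrete fibers. Here are two instances.

\begin{itemize}
\item $H(p)=p_1p_2+p_1^4+p_2^4$ on $\R^2$, for every $P$. The restriction to any line has degree four, and the system $DH=w$ reduces to one equation of degree nine. At $P=0$ this is a saddle whose two null directions are both rational.
\item $H(p)=(|p|^2-1)^2$ on $\R^n$, for $|P|\ne1$. On any translate of $L$, the equation $4(|p|^2-1)\Pi_Lp=w$ has at most three solutions off the unit sphere.
\end{itemize}

\subsection{Nearly integrable cell problems}

Let $H$, $P$ and $R$ be as in Theorem \ref{main}, and let $f$ be continuous with $|f|\le\eps$. Every periodic $R$-Lipschitz viscosity solution of
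\[
H(P+D\chi)+f(x,P+D\chi)=\overline H
\]
satisfies $\osc\chi\le C\eps^{a/(1+a)}$, uniformly in $P$. Indeed, $P\cdot x+\chi-(\overline H\pm\eps)t$ are a subsolution and a supersolution of \eqref{HJ} with $g=\chi$. Hence $\osc\chi\le Ct^{-a}+2\eps t$, and we choose $t=\eps^{-1/(1+a)}$.

\subsection{Vanishing viscosity, uniformly in time}

In the setting of Theorem \ref{main}, let $u^\eps$ solve $u^\eps_t+H(Du^\eps)=\eps\Delta u^\eps$ with the same initial datum. Then
\[
\sup_{\R^n\times[0,\infty)}|u^\eps-u|\le C\eps^{a/(1+2a)}.
\]
Up to time $T$ we use the classical bound $|u^\eps-u|\le C\sqrt{\eps T}$, see \cite{CL}. After time $T$, the maximum principle keeps both functions within $CT^{-a}+C\sqrt{\eps T}$ of the plane wave $P\cdot x-tH(P)+c_\infty$. It remains to take $T=\eps^{-1/(1+2a)}$.

\section{A one dimensional wave with slow decay}\label{slow}

We conclude by showing that the exponent in Corollary \ref{ae} must deteriorate with the dimension. Let
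\[
H_0(p):=p_1^{n+2}+\sum_{j=2}^n p_j\,p_1^{\,j}.
\]
The map $p\mapsto(\partial_1^2H_0,\dots,\partial_1^{n+1}H_0)$ vanishes at the origin, and its differential there is invertible. Hence every smooth $H$ which is close to $H_0$ in $C^{n+2}(\bar B(0,1))$ has a slope $P$ at which $\partial_1^2H=\dots=\partial_1^{n+1}H=0$. With $c:=\partial_1H(P)$, this gives
\[
|H(P+se_1)-H(P)-cs|\le C|s|^{n+2}\qquad\text{for }|s|\le1.
\]
Take $g(x)=\eps\sin(2\pi x_1)$ with $\eps$ small. The function $P\cdot x-tH(P)+\eps\sin(2\pi(x_1-ct))$ solves \eqref{HJ} up to an error of at most $C\eps^{n+2}$. By comparison,
\[
\omega(t)\ge2\eps-2Ct\eps^{n+2}\ge\eps\qquad\text{for }t\le\eps^{-(n+1)}/(2C).
\]
Thus, on an open set of Hamiltonians, the estimate $\omega(t)\le Ct^{-a}$ cannot hold uniformly over Lipschitz bounded data for any $a>1/(n+1)$. In particular, the rate $1/t$ of the uniformly convex case does not extend to generic Hamiltonians.

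\end{document}
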